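# Singularities of contractions of O'Grady's tenfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y\to Z$ be a birational contraction of a projective manifold of OG10-type. Assume that the lattice of contracted classes is orthogonal to a hyperbolic plane and has no primitive vector of divisibility 3. We determine the analytic type of $Z$ at every point. Besides quiver varieties, one meets germs on explicit blow-ups of quiver varieties, indexed by the root components of type $D$ or $E$ and by the dominant vectors of norm 4. For the lattice $E_8$ we prove that $Z$ fails to be locally a quiver variety along a whole surface.

## 1. Introduction

A birational contraction of an irreducible holomorphic symplectic manifold is a singular symplectic variety, and one would like to know which singularities arise in this way. For $K3^{[n]}$-type the answer comes from moduli theory. Moduli spaces of Bridgeland semistable objects on a $K3$ surface are locally Nakajima quiver varieties [AS]. Bakker and Lehn showed that a contraction with $b_2>4$ deforms locally trivially to a wall-crossing contraction, and that contractions of relative Picard number one have only quiver singularities [BL]. They expected their theory to give similar results for O'Grady's types. In dimension four, Yamagishi showed that a contraction with a unique symplectic resolution is locally the Hilbert square of a surface with ADE-singularities [Y]. For OG10-type, Mongardi and Onorati determined the classes of extremal rays [MO]. The difficulty with the local structure is that O'Grady's manifold is only a blow-up of a moduli space, so a contraction which keeps the exceptional divisor is not given by wall-crossing.

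In this article we find all the singularities of a contraction of OG10-type, of any relative Picard number, under a condition $(*)$ on its lattice (Theorem 2.4). The condition holds, for instance, for the degenerations of Laza–Saccà–Voisin tenfolds attached to cubic fourfolds with simple singularities other than $A_{3k-1}$ and $E_6$. Outside an explicit finite set of surfaces and points, the contraction is locally a quiver variety. The exceptions are necessary: there is a $\mathbb Q$-factorial contraction which is not locally a quiver variety at any point of a surface (Theorem 2.5). We do not treat lattices violating $(*)$, and we do not decide whether some of the exceptional germs for other root systems happen to be quiver varieties.

We first deform the contraction to a blow-up of a singular Bridgeland moduli space (Theorem 3.1). Adapting Broer's argument for the subregular nilpotent variety [Br], we show that the closures of its codimension-two leaves are normal. We then identify them with contractions of moduli spaces of $K3^{[4]}$-type, where the deepest singular points can be counted with root systems. The use of Bridgeland moduli spaces, together with $\mathbb P^1$-bundle structures on exceptional divisors, to locate such points is due to [Y] in dimension four.

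## 2. Generalities on contractions of OG10-type

We work over $\mathbb C$. Germs are analytic, and moduli spaces carry their reduced structure.

We use the following facts from [K]. The leaves of a symplectic variety are obtained by taking singular loci repeatedly, and the germ is constant along each leaf. The normalization of a leaf closure is again symplectic. A projective crepant birational morphism of symplectic varieties is semismall. It maps a general point of each leaf into a leaf of the same dimension, since the symplectic form is pulled back from the leaf below and Hamiltonian vector fields lift.

For a quiver with vertices $e_i$, let $(e_i,e_j)$ be the number of edges joining $e_i\ne e_j$, and let $e_i^2=2g_i-2$, where $g_i$ is the number of loops at $e_i$. Put $p(n)=1+n^2/2$. We write $\mathfrak M_\chi(n)$ for the moduli space of $\chi$-polystable representations of the preprojective algebra of dimension $n$.

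**Proposition 2.1** ([CB], [BS], [BCS]).

1. *$\mathfrak M_\chi(n)$ is an irreducible normal symplectic variety, and its leaves are the strata of fixed representation type. Consider $\bigoplus V_i^{m_i}$ with the $V_i$ stable and distinct. Its leaf has dimension $\sum 2p(\dim V_i)$. Its germ is that of $\mathfrak M_0(m)$ at the origin, for the quiver with form $(\dim V_i,\dim V_j)$. In particular $(\dim V_i,\dim V_j)\ge0$ for $i\ne j$.*
2. *The dimension vector of a stable representation is a root, and is indivisible if isotropic. A real root carries at most one stable representation. Every positive root killed by $\chi$ carries a polystable one.*
3. *A simple representation of dimension $n$ exists if and only if $p(n)>\sum p(n_j)$ for every decomposition of $n$ into at least two nonzero dimension vectors. We then call $n$ simple, and the simple representations form the smooth locus of $\mathfrak M_0(n)$.*
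4. *Every $\mathfrak M_0(n)$ is a product of varieties $\mathrm{Sym}^{m_j}\mathfrak M_0(n_j)$, with $n_j$ simple and with $m_j=1$ if $p(n_j)>1$.*
5. *If $n$ is simple and has a coordinate equal to 1, every projective crepant partial resolution of $\mathfrak M_0(n)$ is some $\mathfrak M_\chi(n)$.*

Let $Y$ be a projective manifold of OG10-type, so that $H^2(Y,\mathbb Z)\cong L=U^3\oplus E_8(-1)^2\oplus A_2(-1)$. A *contraction* is a birational morphism $\pi:Y\to Z$ onto a normal projective variety. Its *lattice* is $N=(\pi^*H^2(Z,\mathbb Z))^\perp$. It is negative definite, and $N_{\mathbb Q}$ is spanned by the contracted curves. We write $\langle\,,\rangle=-(\,,)$ on $N$ and call $|\mu|^2=\langle\mu,\mu\rangle$ the norm. The vectors of norm 2 form a root system $R$, with Weyl group $W$.

**Proposition 2.2** ([On], [MO]). *Every orientation-preserving isometry between the second cohomology lattices of manifolds of OG10-type is a parallel transport operator. The primitive wall divisors are the $(1,1)$-classes of square $-2$ or $-4$, and those of divisibility 3 and square $-6$ or $-24$. The stably prime exceptional ones among them are those of square $-2$ or $-6$.*

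The space $N_{\mathbb Q}$ is spanned by wall divisors. Conversely, a wall divisor orthogonal to the pullback of an ample class of $Z$ lies in $N$. Otherwise, perturbing that ample class would give nef classes on both sides of the wall.

Our assumption is the following.

$(*)$ *$N$ is orthogonal to a hyperbolic plane $U\subset L$, and $N$ contains no primitive vector of divisibility 3 in $L$.*

Under $(*)$, Proposition 2.2 and [Ma1, §6] show that the relative movable cone of $\pi$ is a Weyl chamber of $R$ in $N_{\mathbb R}$. The exceptional prime divisors $E_i$ have classes $-\beta_i$, where the $\beta_i$ are the simple roots of this chamber. The chamber is subdivided into the nef cones of the projective crepant resolutions of $Z$ ([BCHM], [Na]).

As an example, take a general smoothing $V_t$ of a cubic fourfold $V$ with simple singularities. The tenfolds of [LSV] have second cohomology $U\oplus H^4_{\rm prim}(V_t)(-1)$ by [MO]. The monodromy is finite, so they have a smooth limit of OG10-type [KLSV]. Up to monodromy, the vanishing cycles can be contracted on a birational model of this limit, and $N$ is then the saturation of the vanishing lattice. If $V$ has no point of type $A_{3k-1}$ or $E_6$, the discriminant of $N$ is prime to 3, so $(*)$ holds.

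The next lemma is a form of the density argument of [BL, §5], which goes back to Verbitsky.

**Lemma 2.3.** *Let $Y\to Z$ and $Y'\to Z'$ be contractions with lattices $N,N'$ of rank at most 20. If an isometry $H^2(Y,\mathbb Z)\to H^2(Y',\mathbb Z)$ maps $N$ onto $N'$, then $Z$ and $Z'$ have isomorphic small locally trivial deformations. In particular their leaves correspond bijectively, with the same germs.*

*Proof.* After a change of sign, the isometry is a parallel transport operator. By [BL, Thm. 1.1], each contraction deforms, locally trivially on the target, over an open subset of the period domain of $N^\perp$. This lattice has signature $(3,b)$ with $b\ge1$. By Moore's theorem, the orientation-preserving isometries of $L$ fixing $N$ pointwise act ergodically on the domain. So one of them makes the two open subsets meet.

At a very general common period we get contractions $Y_s\to Z_s$ and $Y'_s\to Z'_s$, where $Y_s$ and $Y'_s$ have Picard lattice $N$ and are bimeromorphic by the Torelli theorem [Ma1]. All their curves are contracted, so the Kähler spaces $Z_s$ and $Z'_s$ contain no curves. The graph of $Z_s\dashrightarrow Z'_s$ has Moishezon fibres over either factor, and these embed in the other factor. Hence they are finite, and $Z_s\cong Z'_s$ by normality. ∎

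We now define the local models. Fix simple roots $\alpha_i$ of $R$. For a dominant $\mu\in\mathbb ZR$, let $R_\mu$ be the union of the components of $R$ not orthogonal to $\mu$. Add to the Dynkin diagram of $R_\mu$ a vertex $e$, joined to $\alpha_i$ by $\langle\mu,\alpha_i\rangle$ edges. Then $e+\mu$ is orthogonal to all the $\alpha_i$, and
$$\mathfrak F(\mu)=\mathfrak M_0(e+\mu)$$
is a quiver variety of finite type, of dimension $|\mu|^2$.

Suppose $|\mu|^2\in\{2,4\}$. Put $2-|\mu|^2/2$ loops at $e$, so that $v=e+\mu$ has square 2. In the tenfold $\mathfrak M_0(2v)$, the direct sums of two representations of dimension $v$ form a subvariety $\Sigma$ of codimension 2. Using symbolic powers of its ideal, we set
$$\mathfrak B(\mu)=\operatorname{Proj}\bigoplus_{k\ge0}I_\Sigma^{(k)}.$$

The dominant vectors of norm 2 are the highest roots $\theta$ of the components. Those of norm 4 are listed in Table 1, in Bourbaki's notation. The same list indexes the singularities in [Y].

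**Table 1. Dominant vectors of norm 4**

| $R_\omega$ | $\omega$ |
|---|---|
| two components | $\theta_1+\theta_2$ |
| $A_n$, $n\ge4$ | $\varpi_2+\varpi_{n-1}$ |
| $D_n$, $n\ge3$ (with $D_3=A_3$) | $2\varepsilon_1$, and its triality images if $n=4$ |
| $D_n$, $n\ge5$ | $\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4$ |
| $E_6$, $E_7$, $E_8$ | $\varpi_1+\varpi_6$, $\ \varpi_6$, $\ \varpi_1$ |

**Theorem 2.4.** *Let $Y\to Z$ be a contraction satisfying $(*)$. Then $Z$ has the following distinguished leaves.*

1. *For each component of $R$ of type $D$ or $E$, with highest root $\theta$, there is one leaf of dimension 2. Its germ is that of $\mathfrak B(\theta)$ along the unique 2-dimensional leaf of $\mathfrak B(\theta)$.*
2. *For each dominant $\omega\in\mathbb ZR$ of norm 4 and each 0-dimensional leaf of $\mathfrak B(\omega)$, there is one point with the same germ. The variety $\mathfrak B(\omega)$ has three such leaves for $(D_5,\varepsilon_1+\dots+\varepsilon_4)$ and for $E_6$, and one in all other cases.*

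*At every other point, the germ of $Z$ is that of a quiver variety. If $N=\mathbb ZR$, it is the germ at the origin of $\mathbb C^{10-|\mu|^2}\times\mathfrak F(\mu)$ for some dominant $\mu$.*

**Theorem 2.5.** *There is a contraction whose lattice is a summand $E_8(-1)$ of $L$. For any such contraction, $Z$ is $\mathbb Q$-factorial, and its germ at a point of the surface in Theorem 2.4(1) is not isomorphic to a germ of any quiver variety.*

## 3. Proof of the main theorems

We begin by replacing $Z$ with a blow-up of a moduli space.

**Theorem 3.1.** *Let $N\subset L$ be a primitive negative definite sublattice satisfying $(*)$ and spanned over $\mathbb Q$ by vectors of norm 2 or 4. There are a $K3$ surface, a Mukai vector $v$ with $v^2=2$, and a stability condition $\tau$ with the following property. Let $\Sigma$ be the image of $\mathrm{Sym}^2M_\tau(v)$ in $M=M_\tau(2v)$, and let $\widehat M=\operatorname{Proj}\bigoplus I_\Sigma^{(k)}$. Then $\widehat M$ is a contraction of a manifold of OG10-type, with lattice $N$.*

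Let us recall what is needed about moduli spaces. Let $X$ be a projective $K3$ surface, and let $\tau\in\mathrm{Stab}^\dagger(X)$ have central charge $\zeta=(x+ih,\cdot)$ with $h$ rational. For a Mukai vector $u$ with $\zeta(u)\in\mathbb R_{>0}$, the polystable objects of class $u$ and phase 0 form a proper good moduli space $M_\tau(u)$ [AHH].

**Proposition 3.2.**

1. ([AS]) *At $\bigoplus F_i^{m_i}$, with the $F_i$ stable and distinct, $M_\tau(u)$ is locally $\mathfrak M_0(m)$ for the quiver given by the Mukai pairings of the $F_i$, compatibly with the strata. Suppose $\tau_1$ is obtained by replacing $h$ with $h+\epsilon a$, where $(a,u)=0$ and $\epsilon$ is small. Then $M_{\tau_1}(u)\to M_\tau(u)$ is locally $\mathfrak M_\chi(m)\to\mathfrak M_0(m)$ with $\chi=(a,\cdot)$.*
2. ([BM]) *Let $u$ be primitive with $u^2\ge-2$, and let $\tau'$ be generic and close to $\tau$. Then $M_{\tau'}(u)$ is nonempty, smooth and irreducible. If $u^2>0$, it is of $K3^{[n]}$-type with $H^2=u^\perp$. In that case $h$ is nef and big on it, and has degree zero exactly on the curves contracted in $M_\tau(u)$.*
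3. ([LS], [PR], [MZ]) *If $v^2=2$, then $M_{\tau'}(2v)$ is irreducible, has $H^2=v^\perp$, and $h$ has the same properties on it. Its blow-up $\widetilde M$ along $\mathrm{Sym}^2M_{\tau'}(v)$ is of OG10-type. The class $\sigma$ of the exceptional divisor has square $-6$ and divisibility 3, and $v^\perp\oplus\mathbb Z\sigma$ has index 2 in $H^2(\widetilde M,\mathbb Z)$.*

**Lemma 3.3.** *There is a class $\sigma\in N^\perp$ of square $-6$ and divisibility 3 such that $N\oplus\mathbb Z\sigma$ is primitive in $L$.*

*Proof.* Write $L=U\oplus L_0$ with $N\subset L_0$, and let $f,f'$ be a standard basis of $U$. By $(*)$ we have $N_{\mathbb Q}\cap L^*=N$, so $L_0\to N^*$ is surjective. Hence there is $y\in L_0^*\setminus L_0$ orthogonal to $N$. Since $y^2\in-\frac23+2\mathbb Z$, the class $\sigma=3(y+f+mf')$ has square $-6$ for some integer $m$, and it has divisibility 3.

Suppose $a+t\sigma\in L$ with $a\in N_{\mathbb Q}$ and $t\in\mathbb Q$. Pairing with $f'$ gives $3t\in\mathbb Z$. Then $a\in L^*$, so $a\in N$ and $t\in\mathbb Z$. ∎

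By Eichler's criterion, such classes $\sigma$ form one orbit of $O(L)$. We may therefore identify $\sigma^\perp$ with $v^\perp$, where $v$ has square 2 in the Mukai lattice $\Lambda$. The sublattice $H=\mathbb Zv\oplus N$ is primitive, because $(v+a)/2\in\Lambda$ with $a\in N$ would give $(\sigma+a)/2\in L$.

Choose a primitive positive definite $T\subset H^\perp$ of rank 2. Then $T^\perp$ contains $U$, so it is the algebraic Mukai lattice of a $K3$ surface $X$. Choose $\rho\in N_{\mathbb R}$ with $|\rho|<\frac12$ and $\langle\rho,\alpha_i\rangle>0$ for all $i$. Put
$$\zeta=(v/2-\rho+ih,\ \cdot\ ),$$
where $h\in(H+T)^\perp$ is rational and $h^2>0$.

By local finiteness we can take $h$ so general that every algebraic class $a$ with $a^2\ge-2$ and $\zeta(a)\in[0,2]$ lies in $H$. We call $r$ the *level* of $a=rv-\nu\in H$. We have
$$a^2=2r^2-|\nu|^2,\qquad \zeta(a)=r-\langle\rho,\nu\rangle.$$
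If $a^2\ge-2$ and $r\ne0$, then $|\nu|\le2|r|$, so $\zeta(a)$ has the sign of $r$. Thus $\zeta$ kills no $(-2)$-class. For one choice of the sign of $h$, it is the central charge of some $\tau\in\mathrm{Stab}^\dagger(X)$.

The stable objects of phase 0 with class in $H$ have level at least 0, and those of level 0 have positive roots as classes. Hence each $\alpha_i$ is the class of a unique stable object $S_i$. Distinct stable objects of the same phase pair nonnegatively. So there are no other stable objects of level 0, and $\nu$ is dominant for every stable object of positive level. For $\mu=\sum m_i\alpha_i\ge0$ we write $S^\mu=\bigoplus S_i^{m_i}$.

**Lemma 3.4.** *Let $u=rv-\mu$, where $r\in\{1,2\}$ and $\mu\in\mathbb ZR$ is dominant of norm at most 4. Then the local dimension vector at every point of $M_\tau(u)$ is simple. Hence $M_\tau(u)$ is normal and irreducible, and its stable locus is dense.*

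*Proof.* A decomposition of the local dimension vector gives a decomposition of $u$ in $H$. The summands of level 0 have $p\le0$. Let $\gamma\ge0$ be their sum.

If there is one summand of positive level, it is $u-\gamma$ with $\gamma\neq0$. Then $|\mu+\gamma|^2>|\mu|^2$, so $p(u-\gamma)<p(u)$.

Otherwise there are two such summands $v-\nu_1$ and $v-\nu_2$, with $\nu_1+\nu_2=\mu+\gamma$. Then
$$p(v-\nu_1)+p(v-\nu_2)=4-\tfrac12(|\nu_1|^2+|\nu_2|^2)\le4-\tfrac14|\mu|^2\le5-\tfrac12|\mu|^2=p(u).$$
Equality would force $|\nu_1|^2=1$, which is impossible in an even lattice. The last assertion follows from Propositions 2.1 and 3.2. ∎

*Proof of Theorem 3.1.* By Lemma 3.4 and Proposition 3.2, $M$ is the projective contraction of $\widetilde M$ defined by $h$. The ideal of $\Sigma$ generates $\mathcal O(-\sigma)$ outside the preimage of the smaller strata of $\Sigma$. That preimage has codimension at least 2, so $-\sigma$ is movable over $M$. By [BCHM] and [Na], it is semiample over $M$ on a smooth model $Y_0$ obtained by flops. Its ample model is $\widehat M$, and $\widehat M\to M$ is an isomorphism outside $\Sigma$.

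Let $q\in M$, and let $a$ be an algebraic class orthogonal to all stable factors at $q$. The stabilizer of $q$ acts trivially on the determinant line bundle of $a$, so this line bundle descends to a neighbourhood of $q$. Therefore:

(3.1) *A curve contracted by $Y_0\to\widehat M$ and lying over $q$ has its class in $v^\perp$ and in the rational span of the stable factors at $q$.*

So the lattice of $Y_0\to\widehat M$ is contained in $N$. Conversely, $N$ is spanned by wall divisors orthogonal to $h-\epsilon\sigma$, which is ample on $\widehat M$. Hence the lattice is $N$. ∎

By Lemma 2.3 it suffices to study $\widehat M$. A point of $\Sigma$ has the form $G_1\oplus G_2\oplus S^{\mu_1+\mu_2}$. Here $G_k$ is stable of class $v-\mu_k$, and $\mu_k\in\mathbb ZR$ is dominant of norm at most 4.

We call the point *special of type $\mu$* if $G_1\cong G_2$ and $\mu=\mu_1\ne0$. Over such a point, $\widehat M$ is locally $\mathfrak B(\mu)$. By Lemma 3.4, the special points of type $\theta$ form an irreducible surface, and there is one special point of each type $\omega$.

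**Proposition 3.5.** *Over a non-special point $q$, the germs of $\widehat M$ are germs of quiver varieties. If $q\in\Sigma$ or $N=\mathbb ZR$, they are of the form $\mathbb C^{10-|\mu|^2}\times\mathfrak F(\mu)$.*

*Proof.* For $q\notin\Sigma$ we apply Proposition 3.2(1). If $N=\mathbb ZR$, any point with a factor of level 1 lies in $\Sigma$. So $q=F\oplus S^\mu$ with $F$ stable, which gives the stated form.

Let $q\in\Sigma$. If $G_1\cong G_2$ has class $v$, then $\widehat M$ is smooth over $q$ by Proposition 3.2(3). If $G_1\not\cong G_2$, the local dimension vector is simple and has a coordinate 1. So $\widehat M$ is locally some $\mathfrak M_\chi$, by Proposition 2.1(5).

For each root component in the local quiver, the stratum of points $F\oplus S^\theta$ with $F$ stable lies outside $\Sigma$. Its transversal Kleinian singularity is therefore not modified, so $\chi(\alpha_i)=0$ for all $i$. Since $\Sigma$ is blown up, $\chi\ne0$, and so $\chi(G_1)=-\chi(G_2)\ne0$. Thus a $\chi$-polystable representation consists of one stable summand of level 2 and copies of the $S_i$. ∎

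A leaf of $\widehat M$ not covered by this proposition lies entirely over special points. It is either a surface dominating the special points of some type $\theta$, or a point over a special point of some type $\omega$. We must count these leaves.

**Lemma 3.6.** *Let $Y\to Z$ be a contraction satisfying $(*)$ with $N=\mathbb Z\kappa$. If $|\kappa|^2=4$, it contracts one $\mathbb P^5$, whose lines have class $\pm\kappa$. If $|\kappa|^2=2$, every singular germ of $Z$ is $\mathbb C^8\times A_1$, so the exceptional divisor is a $\mathbb P^1$-bundle over a manifold.*

*Proof.* By Lemma 2.3 we may take $Z=\widehat M$. If $|\kappa|^2=4$, then $R$ is empty. The only singular point has stable factors of classes $v\pm\kappa$, whose pairing is 6. Its fibre is the $\mathbb P^5$ of extensions. On a line of it, $a\in v^\perp$ has degree $\pm(a,\kappa)$ and $\sigma$ has degree 0.

If $|\kappa|^2=2$, Proposition 3.5 gives germs with $\mu\in\{0,\kappa,2\kappa\}$. The last value does not occur. Outside $\Sigma$, the class $2v-2\kappa$ is isotropic and divisible, so it is not the class of a stable object. Over $\Sigma$, it would be a dimension vector supported on $G_1,G_2$ with $\mu_1=\mu_2=\kappa$, and these vertices are not joined.

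It remains to exclude a 2-dimensional leaf. There is no 0-dimensional leaf, so such a leaf would be a smooth compact symplectic surface, with $b_2\le22$. It persists in a very general locally trivial deformation $Z_s$. The Hodge structure $H^2(Z_s,\mathbb Q)$ is irreducible of rank 23, and its restriction to the surface is nonzero on the symplectic class. The restriction is then injective, a contradiction. ∎

**Lemma 3.7.** *Let $\pi:Y\to Z$ be a contraction satisfying $(*)$. Then the image of each exceptional prime divisor $E_i$ is normal.*

*Proof.* For $\lambda\in R$, we first show that $R\pi_*\mathcal O(\lambda)$ does not depend on the projective crepant resolution. Two adjacent resolutions share a small contraction of rank one. By Lemma 3.6, both are locally $T^*\mathbb P^5$ there, and $\lambda$ has degree at least $-2$ on a line. We have $H^j(T^*\mathbb P^5,\mathcal O(k))=0$ for $j>0$ and $k\ge-5$. So both derived direct images on the small contraction equal the same reflexive sheaf.

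Suppose $\langle\lambda,\beta_i\rangle=-1$. Choose a resolution on which $E_i$ is contracted by a contraction of rank one. By Lemma 3.6, $E_i$ is a $\mathbb P^1$-bundle, and $\lambda$ has degree $-1$ on its fibres. The sequence
$$0\to\mathcal O(\lambda+\beta_i)\to\mathcal O(\lambda)\to\mathcal O(\lambda)|_{E_i}\to0$$
gives $R\pi_*\mathcal O(\lambda+\beta_i)\cong R\pi_*\mathcal O(\lambda)$.

Such steps join each simple root to the highest root of its component. The highest root is dominant, hence relatively nef on some resolution. Its higher direct images vanish by the Kawamata–Viehweg theorem. Therefore $R^1\pi_*\mathcal O(-E_i)=0$, and $\mathcal O_Z\to\pi_*\mathcal O_{E_i}$ is surjective. Taking a resolution on which $E_i$ is smooth, we see that $\pi(E_i)$ is normal. ∎

The 8-dimensional strata of $M$ outside $\Sigma$ consist of the points $F\oplus S^\theta$, where $\theta$ is a highest root and $F$ is stable of class
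$$w=2v-\theta,\qquad w^2=6.$$
Let $P_\theta\subset\widehat M$ be the closure of this stratum. The $P_\theta$ are exactly the images of the $E_i$, so they are normal. Thus the leaves of $P_\theta$ are the leaves of $\widehat M$ contained in it.

Moreover, every singular point over a special point lies on some $P_\theta$. Indeed, by (3.1) a curve contracted to it has its class in $\mathbb QR$, so this curve meets some $E_i$.

**Proposition 3.8.** *Let $\tau_1$ be obtained from $\tau$ by replacing $h$ with $h+\epsilon(v-2\theta)$, for small rational $\epsilon>0$. Then $P_\theta\cong M_{\tau_1}(w)$ over $M$.*

*Proof.* The map $M_\tau(w)\to M$ given by $F\mapsto F\oplus S^\theta$ is injective, so it normalizes its image. We get a birational morphism $P_\theta\to M_\tau(w)$. It is crepant, since both varieties are symplectic.

The strata of $M_\tau(w)$ mapping into $\Sigma$ consist of points $G_1\oplus G_2\oplus S^\gamma$ with $\mu_1+\mu_2=\theta+\gamma$. Their dimension is at most $8-|\mu_1|^2-|\mu_2|^2$. Exactly one of them has dimension 6, namely that with $\{\mu_1,\mu_2\}=\{0,\theta\}$. Its transversal type is $A_1$, because $(v,v-\theta)=2$. Let $D$ be the unique crepant divisor over this stratum.

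The preimage of $\Sigma$ in $\widehat M$ is the support of an effective divisor which is anti-ample over $M$. By semismallness, its restriction to $P_\theta$ is a positive multiple of $D$. So $P_\theta$ is the ample model of $-D$ over $M_\tau(w)$.

The proof of Lemma 3.4 applies to $\tau_1$, so $M_{\tau_1}(w)$ is normal and irreducible. Let $\tau_2$ be generic and close to $\tau_1$. By Proposition 3.2(2), $M_{\tau_1}(w)$ is the ample model over $M_\tau(w)$ of the class $v-2\theta$ on $M_{\tau_2}(w)$.

On $M_{\tau_2}(w)$, a general fibre of $D$ is the line of extensions of $G_1$ and $G_2$. A class $a\in w^\perp$ has degree $\pm(a,v)$ on it. The class of a prime exceptional divisor is proportional to the dual of its general fibre [Ma2]. Hence $[D]$ is proportional to the projection of $v$ to $w^\perp$, which is $-(v-2\theta)/3$. As $v-2\theta$ is relatively nef, it is a positive multiple of $-[D]$. The two ample models therefore agree. ∎

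Consequently, over a special point of type $\mu$ with $\theta\in R_\mu$, the variety $P_\theta$ is locally $\mathfrak M_\chi(2v-\theta)$ for the quiver defining $\mathfrak B(\mu)$. Here $e=v-\mu$ and
$$\chi(rv-\nu)=2(r-\langle\theta,\nu\rangle).$$

In the next two propositions we replace $R$ by $R_\mu$. For dominant $\lambda$, let $R^\lambda$ be the system of roots orthogonal to $\lambda$. The $\chi$-stable representations of level 0 are the $S_i$ with $\alpha_i\in R^\theta$. For a stable representation of dimension $rv-\nu$ with $r>0$, the vector $\nu$ is $R^\theta$-dominant. We also use the following remark.

(3.2) *A root $\gamma$ with $\langle\gamma,\lambda\rangle=1$ is antidominant for $R^\lambda$ if and only if it is simple.*

Indeed, suppose $\gamma$ is antidominant, and take $\alpha_j$ in its support with $\langle\gamma,\alpha_j\rangle>0$. Then $\langle\alpha_j,\lambda\rangle=1$. If $\gamma\ne\alpha_j$, then $\gamma-\alpha_j$ is a positive root of $R^\lambda$ pairing positively with $\gamma$, which is impossible. The converse is clear.

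**Proposition 3.9.** *Let $\mu=\theta$. Then $\mathfrak M_\chi(w)$ has one 2-dimensional leaf in types $D$ and $E$, and none in type $A$.*

*Proof.* There is a loop at $e$, so all roots of positive level are imaginary. A point of a 2-dimensional leaf therefore has, up to multiplicity, one stable summand of positive level, and its dimension vector $rv-\nu$ is isotropic.

The dominant $W$-conjugate of $\nu$ is at most $r\theta$ and has the same norm, so it equals $r\theta$. By indivisibility $r=1$. Thus the summand has multiplicity 2, and $\nu$ is an $R^\theta$-dominant root with $\langle\theta,\nu\rangle=1$. By (3.2), $\nu=\theta-\alpha_j$ with $\langle\theta,\alpha_j\rangle=1$.

The remainder $w-2(v-\nu)=\theta-2\alpha_j$ must be a sum of simple roots of $R^\theta$. This fails in type $A$. In types $D$ and $E$ there is a unique such $j$, and the condition holds. The stable representations of dimension $v-\nu=e+\alpha_j$ then form a plane $\mathbb C^2$. The leaf consists of the points $V\oplus V\oplus S^{\theta-2\alpha_j}$ with $V$ in this plane, and it has one point over each special point. ∎

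**Proposition 3.10.** *Let $\mu=\omega$ have norm 4. Then $\mathfrak M_\chi(w)$ has three 0-dimensional leaves for $(D_5,\varepsilon_1+\dots+\varepsilon_4)$ and for $E_6$, and one in all other cases.*

*Proof.* We count the decompositions of $w$ into real roots carrying stable representations.

The real roots of level 1 are the $v-\omega'$ with $\omega'\in W\omega$. Such a root carries a stable representation if and only if $\langle\theta,\omega'\rangle=1$ and $\omega'$ is $R^\theta$-dominant. For sufficiency, note that splitting off summands of level 0 would make $p$ negative.

Suppose a real root $2v-\nu$ carries a stable representation. Then $|\nu|^2=10$ and $\langle\theta,\nu\rangle=2$. When $\nu$ is moved into the dominant chamber, the root pairs negatively with $e$, since its square is negative. So $\langle\nu,\omega'\rangle\in\{5,6\}$ for some $\omega'\in W\omega$. Put $\eta=\nu-\omega'$.

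- If the value is 5, reflection in $v-\omega'$ shows that $\eta\in W\omega$, and $\langle\omega',\eta\rangle=1$.
- If the value is 6, then $\eta$ is a root, and $\langle\omega',\eta\rangle=2$.

On the other hand, stability implies
$$\langle\nu,\omega_1\rangle\le4\quad\text{for all }\omega_1\in W\omega\text{ with }\langle\theta,\omega_1\rangle=1.\tag{3.3}$$
Indeed, $v-\omega_1$ carries a polystable representation, and each of its summands pairs nonnegatively with $2v-\nu$.

Hence $\langle\theta,\omega'\rangle\ne1$. After exchanging $\omega'$ and $\eta$ in the first case if necessary, we have $\langle\theta,\omega'\rangle=2$ and $\langle\theta,\eta\rangle=0$. (In the second case $\eta=\theta$ is impossible, as it would give $\langle\theta,\nu\rangle=4$.) So $\omega'=\theta+\beta$ for a root $\beta\perp\theta$, and
$$\nu=\theta+\beta+\eta,\qquad\text{where }\eta=\beta,\text{ or }\eta\in W\omega\text{ with }\langle\beta,\eta\rangle=1.$$

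**Case 1.** *The component of $\theta$ is $A_1$, or $\omega$ is in the third row of Table 1.*

Here $\theta$ pairs evenly with $W\omega$, so no summand of level 1 occurs. The alternative $\eta\in W\omega$ is impossible. For $A_1$ it would give $\langle\theta,\eta\rangle=\pm2$, and in the third row $\langle\beta,\eta\rangle$ would be even.

Thus $\nu=\theta+2\beta$, and dominance forces $\beta=\omega-\theta$. Conversely, $2v-\nu=2e+\theta$ is then a real root, namely the reflection of $\theta$ in $e$. It carries a stable representation, by the same argument as in level 1. We obtain exactly one decomposition, $w=(2v-\nu)+2\beta$.

**Case 2.** *All other pairs.*

Let $R'$ be the component containing $\theta$ of the system of roots orthogonal to $\beta$. In the first row of Table 1 it is the whole component of $\theta$. In the remaining cases it is $A_{n-2}$, $D_{n-2}$, $A_5$, $D_6$ or $E_7$, respectively. It is never $A_1$. So the roots $\gamma\in R'$ with $\langle\theta,\gamma\rangle=1$ span $\mathbb QR'$, and they are permuted by $\gamma\mapsto\theta-\gamma$.

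If $\eta\in W\omega$, then $\eta$ is not orthogonal to $R'$. This is clear in the first row. In types $A$ and $D$ it holds because $\eta$ has four nonzero coordinates. In type $E$ the orthogonal complement of $R'$ is $\mathbb Q\beta$.

For both alternatives we can therefore choose $\gamma$ with $\langle\eta,\beta+\gamma\rangle\ge2$. Then $\omega_1=\gamma+\beta$ lies in $W\omega$, pairs to 1 with $\theta$, and satisfies
$$\langle\nu,\omega_1\rangle=3+\langle\eta,\beta+\gamma\rangle\ge5.$$
This contradicts (3.3), so no summand of level 2 occurs.

The decompositions are thus
$$w=(v-\omega')+(v-\omega'')+(\omega'+\omega''-\theta),$$
where the first two roots carry stable representations and the last term lies in $\mathbb ZR^\theta$. The last term is then dominant, hence nonnegative.

The admissible $\omega'$ correspond to the $W$-orbits of pairs in $W\theta\times W\omega$ with product 1. By (3.2) for $\lambda=\omega$, these correspond to the simple roots $\alpha_j$ in the component of $\theta$ with $\langle\alpha_j,\omega\rangle=1$.

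If that component is of type $D$ or $E$, the lattice condition is automatic. There are two such simple roots in the two exceptional cases, and one otherwise. This gives three decompositions or one.

If the component is $A_n$, there are two admissible vectors. With $\theta=\varepsilon_1-\varepsilon_{n+1}$, their first and last coordinates are $(1,0)$ and $(0,-1)$. The lattice condition says that each occurs once, so there is one decomposition. ∎

*Proof of Theorem 2.4.* By Lemma 2.3 and Theorem 3.1 we may assume $Z=\widehat M$. Proposition 3.5 treats every leaf not lying entirely over special points. The remaining singular leaves lie on the $P_\theta$, and they are counted by Propositions 3.8, 3.9 and 3.10.

It only remains to check that, for $\omega=\theta_1+\theta_2$, the points found on $P_{\theta_1}$ and on $P_{\theta_2}$ coincide. The first has $S^{\theta_2}$ as a summand, so it lies in the image of the irreducible variety $\mathfrak M_\chi(2v-\omega)$. A general point of that variety is simple by Lemma 3.4, so its image lies on $P_{\theta_2}$. Hence the first point lies on $P_{\theta_2}$, and equals the second by uniqueness. ∎

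*Proof of Theorem 2.5.* Existence follows from Theorem 3.1, and $Z$ is $\mathbb Q$-factorial because the $E_i$ span $N$. We may again assume $Z=\widehat M$. Its singular locus is the normal variety $P_\theta$, of transversal type $E_8$. Let $z$ be a point of the distinguished surface over a special point of type $\theta$, and suppose that its germ is that of a quiver variety.

Apply Proposition 2.1(1) and (4). The singular locus of the germ is irreducible, so only one factor is singular. This factor is not a higher symmetric power of a surface, since that has a codimension-two leaf of type $A_1$. So the germ is $\mathbb C^k\times\mathfrak M_0(n)$ with $n$ simple.

By the description of codimension-two leaves in [BS, §7], the local quiver at a general singular point is, up to loops, the affine $E_8$ diagram with its minimal imaginary root. Its vertices of multiplicity greater than 1 correspond to rigid simple representations, hence to loop-free vertices of the original quiver. So that quiver contains the $E_8$ diagram, $n$ is orthogonal to its vertices $\alpha_i$, and every singular point has $S^\theta$ as a summand.

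For each other vertex $e_j$, let $\mu_j$ be the dominant vector with $\langle\mu_j,\alpha_i\rangle=(e_j,\alpha_i)$. It is integral because $E_8$ is unimodular. Put $u_j=e_j+\mu_j$. Then $u_j$ is simple, since $p(u_j-\gamma)=p(u_j)-|\gamma|^2/2$ for $\gamma$ in the root lattice. Also $n=\sum n_ju_j$, because the difference lies in the root lattice and is orthogonal to it.

The corresponding semisimple representation has no summand $S_i$. It is therefore a smooth point, hence simple, and $n=u_j$ for one $j$. Since $z$ lies on a 2-dimensional leaf, its germ is $\mathbb C^2\times\mathfrak F(\mu)$ with $|\mu|^2=8$. So $\mu=\varpi_2$ or $\mu=2\theta$.

Suppose $\mu=\varpi_2$. The leaves of $\mathfrak F(\mu)$ are indexed by the dominant $\nu\le\mu$ and have dimension $8-|\nu|^2$. The only one of dimension 2 has $\nu=\varpi_7$, and its closure is normalized by $\mathfrak M_0(e+\varpi_2-\varpi_7)$. This is the Kleinian singularity $E_6$, since $\varpi_2-\varpi_7$ is the highest root of $E_6\subset E_8$.

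But $Z$ has a 4-dimensional leaf near $z$ formed by the points $V\oplus V'\oplus S^{\theta-2\alpha_j}$ with $V\not\cong V'$, in the notation of Proposition 3.9. Its closure is normalized by $\mathrm{Sym}^2\mathbb C^2=\mathbb C^2\times A_1$. This is a contradiction.

Suppose $\mu=2\theta$. On a suitable crepant resolution of $Z$, contract one exceptional divisor to obtain $Z'\to Z$. By Lemma 3.6, $Z'$ has no 2-dimensional leaf. It is the ample model of a combination of exceptional divisors, and these divisors are determined by the transversal $E_8$ diagram. So over $z$ it is the product of $\mathbb C^2$ with a projective crepant partial resolution of $\mathfrak F(2\theta)$. By Proposition 2.1(5), the latter is $\mathfrak M_{\chi'}(n)$ with $n=e+2\theta$.

The transversal singularity of $Z'$ is $A_1$, so $\chi'$ kills exactly one positive root $\alpha$ of $E_8$. It also kills $n-2\alpha$, which is a real root conjugate to $e$. Take a polystable representation corresponding to $n=(n-2\alpha)+\alpha+\alpha$. Its stable summand involving $e$ has dimension $n-k\alpha$ with $k\ge2$, and $p(n-k\alpha)=4-k^2$. Hence $k=2$ and all summands are rigid. This gives a 2-dimensional leaf of $Z'$, again a contradiction. ∎
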